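\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\sw}{\mathsf w}
\newcommand{\bs}{\mathsf s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ys}{Y_{sm}}
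\newcommand{\prim}{\mathrm{prim}}
\newcommand{\van}{\mathrm{van}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\var}{var}

\title{Mirror P=W Conjecture from Homological Mirror Symmetry for Smooth Fano Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mirror P=W conjecture predicts that homological mirror symmetry exchanges the weight and perverse filtrations of log Calabi--Yau varieties. Let $X$ be a Fano manifold with a smooth anticanonical divisor $D$, and let $Y$ be any smooth quasi-projective variety whose derived category is equivalent to the wrapped Fukaya category of $X\setminus D$. From this equivalence alone we prove that $Y$ is a proper Landau--Ginzburg model with Hodge--Tate cohomology, that it satisfies the conjecture $f^{p,q}=h^{p,q}$ of Katzarkov--Kontsevich--Pantev, and that the mirror P=W identity holds up to Tate twists. In dimension at most four we prove the identity exactly, together with the mirror relation between the Hodge numbers of $X$ and those of the Landau--Ginzburg model. No classification or explicit construction of the mirror is used.
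\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: the mirror P=W conjecture}
Let $M$ be a smooth quasi-projective complex variety with proper affinization map. Its cohomology carries the Hodge filtration $F^\bullet$, the weight filtration $W_\bullet$, and the perverse Leray filtration $P_\bullet$ of the affinization. We index the last one so that $P_rH^k(M)$ consists of the classes vanishing on the preimage of a general linear section of codimension $r+1$ \cite{dCM10}. (This is $P_{k+r}$ in \cite{Lee}.) The three filtrations are recorded by
\[
PW_M(u,t,w,p)=\sum_{a,k,\ell,r}\dim\big(\Gr_F^a\Gr^W_{k+\ell}\Gr^P_rH^k(M)\big)\,u^at^kw^\ell p^r .
\]

\begin{conj}[Mirror P=W conjecture, Harder--Katzarkov--Przyjalkowski \cite{HKP}]\label{conj:PW}
If $U$ and $Y$ are homologically mirror log Calabi--Yau varieties of dimension $n$, then
\begin{equation}\label{eq:PW}
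u^nt^n\,PW_U(u^{-1}t^{-2},t,p,w)=PW_Y(u,t,w,p).
\end{equation}
\end{conj}

The case that motivated the conjecture is $U=X\setminus D$, where $X$ is a Fano manifold of dimension $n\geq2$ and $D$ is a smooth anticanonical divisor. We call $(X,D)$ a \emph{smooth Fano pair}. Its mirror should carry a proper potential $\sw:Y\to\C$, and Katzarkov--Kontsevich--Pantev (KKP) attach to $(Y,\sw)$ two sets of Hodge numbers. The numbers $f^{p,q}$ come from a Hodge filtration, and the numbers $h^{p,q}$ come from the monodromy at infinity (Definition \ref{def:LG}). They conjecture \cite{KKP17} that
\begin{equation}\label{eq:KKP}
f^{p,q}(Y,\sw)=h^{p,q}(Y,\sw)\qquad\text{and}\qquad h^{p,q}(X)=f^{n-p,q}(Y,\sw).
\end{equation}

Earlier results are of two kinds. The first kind concerns explicit models. The equalities \eqref{eq:KKP} have been studied for the standard mirrors of del Pezzo surfaces \cite{LP} and Fano threefolds \cite{Har,CP}, and \eqref{eq:PW} is announced for these models in \cite{HKP}. For toric complete intersections, Harder--Lee \cite{HL} prove the second equality in \eqref{eq:KKP} and the specialization $w=p=1$ of \eqref{eq:PW}.

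The second kind assumes a Hodge--Tate condition. Shamoto \cite{Sha} and Harder \cite{Har} derive the first equality in \eqref{eq:KKP} from such a condition. Lee \cite[\S5]{Lee} derives \eqref{eq:PW} from the Hodge--Tate property of $H^*(Y)$ together with a conjectural mirror isomorphism between whole diagrams of cohomology groups. Two questions remain.

\begin{Question}\label{QA}
Does homological mirror symmetry force $H^*(Y)$ to be Hodge--Tate?
\end{Question}

\begin{Question}\label{QB}
Does a single equivalence of categories, with no compatibility imposed on it, already exchange the weight and perverse filtrations?
\end{Question}

We use the following standard form of the hypothesis.

\begin{defin}\label{def:mirror}
Let $\cW(U)$ be the wrapped Fukaya category of $U=X\setminus D$ over $\C$, with the $\Z$-grading given by a volume form having a simple pole along $D$. A \textbf{homological mirror} of $U$ is a smooth connected quasi-projective variety $Y$ such that $D^\pi\cW(U)\simeq D^b\Coh(Y)$ as $\C$-linear $A_\infty$-categories.
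\end{defin}

\subsection{Hodge theory of homological mirrors}
Our first result answers Question \ref{QA} in every dimension. We write $\Ys$ for a general fiber of $\sw$.

\begin{thm}[Propositions \ref{prop:potential}, \ref{prop:monodromy}, \ref{prop:limit} and Theorems \ref{thm:HT}, \ref{thm:KKP}]\label{thm:A}
Let $(X,D)$ be a smooth Fano pair of dimension $n$, and let $Y$ be a homological mirror of $X\setminus D$.
\begin{enumerate}
\item $Y$ has dimension $n$ and trivial canonical bundle. Its ring of functions is a polynomial ring $\C[\sw]$, and $\sw:Y\to\C$ is proper.
\item The monodromy at infinity on $H^*(Y,\Ys)$ is unipotent. Its logarithm has the same Jordan type as cup product with $c_1(X)$ on $H^*(X)$.
\item Deligne's mixed Hodge structure on $H^*(Y)$ and the limiting mixed Hodge structure at infinity on $H^*(\Ys)$ are Hodge--Tate.
\item $f^{p,q}(Y,\sw)=h^{p,q}(Y,\sw)$ for all $p,q$, and $\sum_{q-p=s-n}f^{p,q}(Y,\sw)=b_s(X)$ for all $s$.
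\end{enumerate}
\end{thm}

\subsection{Fano/LG correspondence}
Our second result answers Question \ref{QB}.

\begin{thm}[Theorems \ref{thm:PW}, \ref{thm:four}]\label{thm:B}
Let $(X,D)$ be a smooth Fano pair of dimension $n$, and let $Y$ be a homological mirror of $U=X\setminus D$.
\begin{enumerate}
\item The identity \eqref{eq:PW} holds modulo $ut^2-1$. In particular, for all $\ell$ and $r$,
\[
\dim\bigoplus_k\Gr^W_{k+\ell}\Gr^P_rH^k(Y)=\dim\bigoplus_k\Gr^W_{k+r}\Gr^P_\ell H^k(U).
\]
\item If $n\leq4$, then Conjecture \ref{conj:PW} and both equalities in \eqref{eq:KKP} hold. Moreover, $h^{p,q}(D)=h^{n-1-p,q}(\Ys)$ for all $p,q$.
\end{enumerate}
\end{thm}

The monomial $ut^2$ records the operation $(-1)[-2]$ of Tate twist and shift, which Hochschild homology does not see. For $n\geq5$ we obtain the exact identity \eqref{eq:PW} if the numerical form of mirror symmetry in the opposite direction also holds (Corollary \ref{cor:two}). For $n=3,4$ we also obtain the formula for $h^{1,n-1}(X)$ conjectured by Przyjalkowski--Shramov \cite{PrS}.

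The idea of deducing Hodge-theoretic mirror symmetry from an equivalence of categories was carried out for compact Calabi--Yau manifolds by Ganatra--Perutz--Sheridan \cite{GPeS}. Our main Floer-theoretic input is the work of Pomerleano--Seidel \cite{PS23,PS24}, who recover the quantum connection of $X$ from a deformation of $\cW(U)$. We prove no new result in Floer theory. The problem we solve is to extract Deligne's mixed Hodge structure of $Y$ from categorical information, and we do it in three steps.

First, we compare the second moment of the Hodge grading on $H^*(\Ys)$ with that of the monodromy weights. Hodge theory gives an inequality between them, with equality exactly in the Hodge--Tate case, and the growth of symplectic cohomology gives the opposite inequality. This controls all the cohomology of $Y$ that is visible at infinity. Second, Lefschetz thimbles of $U$ decompose the diagonal of $Y$, so the remaining cohomology is algebraic. Third, the same decomposition matches the signatures of $U$ and $Y$ in dimension four, and this fixes the last unknown Hodge number.

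\begin{rem}
We do not prove Conjecture \ref{conj:PW} in full. We treat neither reducible divisors $D$ nor orbifold mirrors, and for $n\geq5$ we do not remove the ambiguity by Tate twists using Definition \ref{def:mirror} alone. Removing it would show that any two homological mirrors of $U$ have the same Hodge numbers, which is an instance of the problem of derived invariance of Hodge numbers.
\end{rem}

\subsection{Outline}
Section \ref{sec:filtrations} describes the weight filtration of $U$ and the perverse filtration of a proper potential. Section \ref{sec:LG} constructs the potential of a homological mirror and compares its topology with that of $(X,D)$. Section \ref{sec:Hodge} completes the proof of Theorem \ref{thm:A}, and Section \ref{sec:corr} proves Theorem \ref{thm:B}. The Appendix identifies a cyclic homology group with twisted de Rham cohomology. Throughout, $m=n-1$.

\section{The weight and perverse filtrations}\label{sec:filtrations}

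\subsection{The weight filtration}\label{sec:weight}
Let $(X,D)$ be a smooth Fano pair, let $\iota:D\to X$ be the inclusion, and put $c=c_1(X)$. By the Lefschetz theorems, $H_\van(D):=\Ker\iota_!$ lies in degree $m$, and $H^*(D)=\iota^*H^*(X)\oplus H_\van(D)$. We write
\[
\pi_s=\dim H^s_\prim(X),\qquad \pi^{a,b}=\dim H^{a,b}_\prim(X),\qquad v^{a,b}=\dim H^{a,b}_\van(D).
\]
For $0\leq\ell\leq n$, the operator $c$ on $H^*(X)$ has $\pi_{n-\ell}$ Jordan blocks of size $\ell+1$. On $\iota^*H^*(X)\cong\Image c$ it has $\pi_{n-\ell}$ blocks of size $\ell$ for each $\ell\geq1$, and it vanishes on $H_\van(D)$.

The residue sequence gives $\Gr^W_sH^s(U)\cong H^s_\prim(X)$ and $\Gr^W_{n+1}H^n(U)\cong H_\van(D)(-1)$, and all other graded pieces vanish. Since $U$ is affine, $H^s(U)=\Gr^P_{n-s}H^s(U)$. Hence
\[
PW_U=\sum_{a+b\leq n}\pi^{a,b}u^at^{a+b}p^{n-a-b}+wt^n\sum_{a+b=m}v^{a,b}u^{a+1},
\]
and the left side of \eqref{eq:PW} is
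\begin{equation}\label{eq:PWU}
\sum_{a+b\leq n}\pi^{a,b}\,u^{n-a}t^{n+b-a}w^{n-a-b}+p\sum_{b}v^{m-b,b}\,u^bt^{2b}.
\end{equation}

\subsection{The perverse filtration}\label{sec:perverse}
In this subsection $Y$ is any smooth quasi-projective $n$-fold with a proper surjective map $\sw:Y\to\C$ having connected fibers. Take $\Ys=\sw^{-1}(R)$ with $R\gg0$. The perverse filtration is
\[
P_0H^k(Y)=\Ker\big(H^k(Y)\to H^k(\Ys)\big),\qquad P_1H^k(Y)=H^k(Y).
\]
We put
\[
V^k=\Image\big(H^k(Y)\to H^k(\Ys)\big)\cong\Gr^P_1H^k(Y),\qquad I^k=\Image\big(H^k_c(Y)\to H^k(Y)\big).
\]
We call $I=\bigoplus I^k$ the \emph{interior cohomology}. The intersection pairing on it is nondegenerate.

Let $E\subset H^*(\Ys)$ be the orthogonal complement of $V=\bigoplus V^k$ under the Poincar\'e pairing. By Deligne's invariant cycle and semisimplicity theorems \cite[\S4]{Del}, $V$ is the invariant part of the global monodromy, and
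\[
H^k(\Ys)=V^k\oplus E^k
\]
is a decomposition of variations of Hodge structure over the set of regular values. The variation $V^k$ is constant.

We write $T$ for the monodromy along the circle of radius $R$, acting on $H^*(\Ys)$ and on $H^*(Y,\Ys)$. The connecting map $\rho:H^{k-1}(\Ys)\to H^k(Y,\Ys)$ commutes with $T$. When $T$ is unipotent we put $N=\log T$. The subscript $\infty$ indicates the limiting mixed Hodge structure at infinity \cite{Sch}.

\begin{lem}\label{lem:top}
\begin{enumerate}
\item The map $\rho$ identifies $E^{k-1}$ with the image of $T-1$ on $H^k(Y,\Ys)$. The cokernel of $T-1$ on $H^k(Y,\Ys)$ is $P_0H^k(Y)$.
\item If $T$ is unipotent on $H^*(Y,\Ys)$, then it is unipotent on $H^*(\Ys)$, and there is an exact sequence of mixed Hodge structures
\[
0\to I^k\to P_0H^k(Y)\to\big(E_\infty^{k-1}/NE_\infty^{k-1}\big)(-1)\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sequence of the pair gives $0\to E^{k-1}\xrightarrow{\rho}H^k(Y,\Ys)\to P_0H^k(Y)\to0$. Let $\partial Y$ be the preimage of the circle of radius $R$. It is a mapping torus, so $H^k(\partial Y,\Ys)\cong H^{k-1}(\Ys)$. The sequence of the triple $(Y,\partial Y,\Ys)$ therefore reads
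\[
H^k(Y,\Ys)\xrightarrow{\ \var\ }H^{k-1}(\Ys)\xrightarrow{\ \delta\ }H^{k+1}_c(Y).
\]
Here $\var$ is the variation map, which satisfies $\rho\circ\var=\pm(T-1)$. The map $\delta$ is the Gysin map, so it is the transpose of restriction from $Y$ to $\Ys$. Thus $\Image\var=\Ker\delta=E^{k-1}$, and $\Image(T-1)=\rho(E^{k-1})$.

(2) The operator $T$ is trivial on $V$, and it is unipotent on $E$ by (1). The cohomology of $\partial Y$ carries a mixed Hodge structure for which
\[
H^k_c(Y)\to H^k(Y)\to H^k(\partial Y),\qquad
0\to\big(H^{k-1}(\Ys)_\infty/\Image N\big)(-1)\to H^k(\partial Y)\to H^k(\Ys)_\infty
\]
are exact sequences of mixed Hodge structures \cite{Sai}. They give a morphism from $P_0H^k(Y)$ to $(H^{k-1}(\Ys)_\infty/\Image N)(-1)$ with kernel $I^k$. Since $P_0H^k(Y)$ is the image of $H^k(Y,\Ys)$, the image of this morphism is the image of $\Image\var=E^{k-1}$.
\end{proof}

\section{The Landau--Ginzburg model of a homological mirror}\label{sec:LG}

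\subsection{A-side objects}
Let $(X,D)$ be a smooth Fano pair, and let $S\to D$ be the unit normal circle bundle. The affine variety $U$ is a Weinstein manifold with contact boundary $S$. Let $\cA$ be a split-generating full subcategory of $\cW(U)$. Let $\bs\in SH^0(U)$ be the Borman--Sheridan class, which counts Floer thimbles in $X$ meeting $D$ once. Let $\hbar$ and $\tau$ be formal variables of degree $2$; they are called $u$ and $q$ in \cite{PS23,PS24}. We use the following known results, with complex coefficients.

\begin{itemize}
\item[(F1)] (Ganatra \cite{Gan13,Gan23}, with the generation theorem of \cite{GPS}.) The category $\cA$ is smooth, and its inverse dualizing bimodule is $\cA[-n]$. The closed-open map is an isomorphism of graded rings $SH^*(U)\cong HH^*(\cA)$. The cyclic open-closed map identifies the negative cyclic homology of $\cA$, shifted by $n$, with the cohomology of the homotopy $S^1$-fixed points of the symplectic cochain complex.

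\item[(F2)] (Ganatra--Pomerleano \cite[Theorem 1.1]{GP}.) The ring $SH^*(U)$ has an exhaustive multiplicative filtration $G_0\subset G_1\subset\cdots$ by winding number around $D$. Its associated graded ring is the limit of a multiplicative spectral sequence with first page
\[
H^*(U)\oplus\bigoplus_{j\geq1}H^*(S)z^j,\qquad \deg z=0 .
\]
The class $\bs$ lies in $G_1$ and has leading term $\pm z$.

\item[(F3)] (Pomerleano--Seidel \cite[\S1.3 and \S6]{PS23}; see also \cite[\S7]{PS26}.) The cohomology of each morphism complex of $\cA$ is a finitely generated $\C[\bs]$-module. There is a graded curved deformation $\cA_\tau$ of $\cA$ over $\C[[\tau]]$ whose first-order class is the image of $\bs$ in $HH^0(\cA)$. The cyclic open-closed map identifies $HC^-(\cA_\tau)$, shifted by $n$, with the deformed equivariant symplectic cohomology $SH^*_{\hbar,\tau}(X,D)$. It carries the Getzler--Gauss--Manin connection to the Floer-theoretic connection $\nabla_{\hbar\partial_\tau}$.

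\item[(F4)] (Pomerleano--Seidel \cite[Corollary 1.2.6, Proposition 1.2.8 and \S10]{PS24}.) There is a $\C[\hbar,\tau^{\pm1}]$-linear isomorphism
\[
SH^*_{\hbar,\tau}(X,D)[\tau^{-1}]\cong H^*(X)[\hbar,\tau^{\pm1}]
\]
carrying $\nabla_{\hbar\partial_\tau}$ to the quantum connection $\hbar\partial_\tau+\tau^{-1}c\,*_\tau$.

\item[(F5)] (Zhao \cite{Zha}.) The direct limit, over Hamiltonians $H$ of increasing finite slope, of the periodic Floer cohomologies $HF^*_{S^1}(H)[\hbar^{-1}]$ is $H^*(U)[\hbar^{\pm1}]$.
\end{itemize}

\subsection{The potential}
From now on $Y$ is a homological mirror of $U$. The equivalence identifies perfect $\cA$-bimodules with $D^b\Coh(Y\times Y)$, and the diagonal bimodule with $\cO_\Delta$ \cite{Toe}. Let $\sw\in\cO(Y)=HH^0(Y)$ correspond to $\bs$. Its sign plays no role and is fixed in the Appendix.

\begin{prop}\label{prop:potential}
We have $\dim Y=n$, $K_Y\cong\cO_Y$ and $\cO(Y)=\C[\sw]$, a polynomial ring. The map $\sw:Y\to\C$ is proper and surjective with connected fibers.
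\end{prop}

\begin{proof}
The inverse dualizing bimodule of $Y$ is $\Delta_*K_Y^{-1}[-\dim Y]$, so (F1) gives the first two claims. The first page in (F2) vanishes in negative degrees and equals $\C[z]$ in degree $0$. Hence $SH^0(U)$ is the polynomial ring $\C[\bs]$.

By (F3), $H^0(Y,\mathcal G)=\Hom(\cO_Y,\mathcal G)$ is finite over $\C[\sw]$ for every coherent sheaf $\mathcal G$. Embed $Y$ as a dense open subset of a variety $\overline Y$ projective over $\C=\operatorname{Spec}\C[\sw]$. If $Y\neq\overline Y$, choose an irreducible closed curve in $\overline Y$ meeting both $Y$ and its complement. Its intersection $C$ with $Y$ is a closed affine curve in $Y$ on which $\sw$ is not proper. Then $H^0(Y,\cO_C)$ is not finite over $\C[\sw]$, a contradiction. So $\sw$ is proper, and the remaining claims follow from $\sw_*\cO_Y=\cO$.
\end{proof}

Thus $\sw$ is the affinization of $Y$, and Section \ref{sec:perverse} applies. By adjunction, $\Ys$ is a smooth projective $m$-fold with trivial canonical bundle.

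\subsection{Three comparisons}

\begin{prop}\label{prop:monodromy}
The monodromy $T$ on $H^*(Y,\Ys)$ is unipotent. Let $\mu^k_\ell$ be the number of its Jordan blocks of size $\ell+1$ on $H^k(Y,\Ys)$. Then
\begin{equation}\label{eq:mu}
\sum_k\mu^k_\ell=\pi_{n-\ell}\qquad\text{for all }\ell\geq0.
\end{equation}
\end{prop}

\begin{proof}
Combine (F3), (F4) and Proposition \ref{prop:HKR}. Invert $\tau$ and set $\hbar=1$. We obtain an isomorphism of $\C[\tau^{\pm1}]$-modules with connection
\[
\Big(\bbH^*\big(Y,(\Omega_Y^\bullet[\tau^{\pm1}],\,d-\tau\,d\sw\wedge)\big),\ \partial_\tau-\sw\Big)\cong\Big(H^*(X)[\tau^{\pm1}],\ \partial_\tau+\tau^{-1}c\,*_\tau\Big).
\]
The left side is the localized Fourier--Laplace transform of the Gauss--Manin system of $\sw$. Its local system of flat sections on $\C^*$ has fiber $H^*(Y,\sw^{-1}(\lambda))$ at $\tau$, where $\tau\lambda\gg0$; see \cite{Sab} and \cite[\S3.2]{KKP08}. So its monodromy is $T^{-1}$.

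The right side has a simple pole at $\tau=0$ with nilpotent residue $c$. Its monodromy is therefore conjugate to $\exp(-2\pi ic)$, whose Jordan blocks were listed in Section \ref{sec:weight}.
\end{proof}

By Lemma \ref{lem:top}(1), it follows that
\begin{equation}\label{eq:blocks}
E^{k-1}\text{ has }\mu^k_\ell\text{ Jordan blocks of size }\ell\quad(\ell\geq1),\qquad \dim P_0H^k(Y)=\sum_{\ell\geq0}\mu^k_\ell.
\end{equation}
The quantum connection does not see the constant variation $V$. We determine its rank next.

\begin{prop}\label{prop:V}
We have $\dim V=\dim H_\van(D)$.
\end{prop}

\begin{proof}
Use the contact form on $S$ whose Reeb flow rotates the fibers. For a Hamiltonian $H$ of finite slope, the Morse--Bott spectral sequence for $HF^*(H)$ starts from $H^*(U)$ and finitely many copies of $H^*(S)$. As in (F2), these copies are not shifted in degree, because $D$ is anticanonical. So all the groups $HF^*(H)$ lie in nonnegative degrees.

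Homotopy $S^1$-fixed points commute with direct limits of complexes whose cohomology is uniformly bounded below. Hence (F1) and (F5) identify the periodic cyclic homology of $\cA$ with $H^*(U)[\hbar^{\pm1}]$, up to a shift. The periodic cyclic homology of $Y$ is $H^*(Y)[\hbar^{\pm1}]$, so $\dim H^*(Y)=\dim H^*(U)$. The left side equals $\sum_s\pi_s+\dim V$ by \eqref{eq:mu} and \eqref{eq:blocks}. The right side equals $\sum_s\pi_s+\dim H_\van(D)$.
\end{proof}

\begin{prop}\label{prop:growth}
Put $\alpha_s=\sum_{q-p=s-m}h^{p,q}(\Ys)$. Then $\alpha_s\leq b_s(D)$ for all $s$.
\end{prop}

\begin{proof}
By (F2), $\dim G_jSH^s(U)\leq b_s(U)+j\,b_s(S)$ and $\bs\cdot G_j\subset G_{j+1}$. If $SH^s(U)$ contains $r$ elements that are independent over $\C[\bs]$, then $\dim G_jSH^s(U)\geq rj-O(1)$. Therefore $HH^s(Y)\cong SH^s(U)$ has rank at most $b_s(S)$ over $\C[\sw]$.

The Hochschild--Kostant--Rosenberg isomorphism $HH^s(Y)\cong\bigoplus_{a+b=s}H^b(Y,\wedge^aT_Y)$ is $\cO(Y)$-linear. On the generic fiber $Y_\xi$, a smooth variety over $\C(\sw)$, there are exact sequences
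\[
0\to\wedge^aT_{Y_\xi}\to\wedge^aT_Y|_{Y_\xi}\to\wedge^{a-1}T_{Y_\xi}\to0.
\]
Put $K^s=\bigoplus_{a+b=s}H^b(Y_\xi,\wedge^aT_{Y_\xi})$. Since $\wedge^aT_{Y_\xi}\cong\Omega^{m-a}_{Y_\xi}$, this space has dimension $\alpha_s$. The long exact sequences give an exact sequence
\[
K^{s-2}\to K^s\to HH^s(Y)\otimes_{\C[\sw]}\C(\sw).
\]
Hence $\alpha_s-\alpha_{s-2}\leq b_s(S)$. For $s\leq m$, the Gysin sequence and hard Lefschetz give $b_s(S)=b_s(D)-b_{s-2}(D)$. Summing these inequalities proves the claim for $s\leq m$. Both sides of the claim are invariant under $s\mapsto2m-s$.
\end{proof}

\section{Hodge theory of homological mirrors}\label{sec:Hodge}

\subsection{The limiting mixed Hodge structure}

\begin{prop}\label{prop:limit}
The mixed Hodge structure $H^k(\Ys)_\infty$ is Hodge--Tate for every $k$.
\end{prop}

\begin{proof}
Let $i^{p,q}_k=\dim\Gr_F^p\Gr^W_{p+q}H^k(\Ys)_\infty$. Square the identity $2p-k=(p+q-k)+(p-q)$, multiply by $i_k^{p,q}$ and sum. The cross terms cancel because $i_k^{p,q}=i_k^{q,p}$, so
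\begin{equation}\label{eq:moment}
\sum_{k,p,q}i^{p,q}_k(2p-k)^2=\sum_{k,p,q}i^{p,q}_k(p+q-k)^2+\sum_{k,p,q}i^{p,q}_k(p-q)^2.
\end{equation}
Since $\sum_qi_k^{p,q}=h^{p,k-p}(\Ys)$, the left side is $\sum_s\alpha_s(s-m)^2$. By Proposition \ref{prop:growth} it is at most $\sum_sb_s(D)(s-m)^2$.

The weight filtration of $H^k(\Ys)_\infty$ is the monodromy filtration of $N$ centered at $k$. So the first sum on the right of \eqref{eq:moment} depends only on the Jordan type of $N$. A block of size $\ell$ contributes $\sum_{i=0}^{\ell-1}(\ell-1-2i)^2$, which is zero for $\ell=1$. By \eqref{eq:mu}, \eqref{eq:blocks} and Section \ref{sec:weight}, the operator $N$ on $V\oplus E$ and the operator $c$ on $H^*(D)$ have the same blocks of size at least $2$. By hard Lefschetz on $D$, the first sum on the right therefore equals $\sum_sb_s(D)(s-m)^2$.

It follows that the last sum in \eqref{eq:moment} is at most zero. Hence $i^{p,q}_k=0$ for $p\neq q$.
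\end{proof}

\subsection{The interior cohomology}\label{sec:interior}
By Giroux--Pardon \cite{GiP}, after a Weinstein deformation $U$ is the total space of a Lefschetz fibration with Weinstein fiber. Let $\Pi\subset\partial U$ be a fiber at infinity, and let $\cF$ be the partially wrapped Fukaya category of $U$ stopped at $\Pi$. By \cite[Corollary 1.17 and Theorem 1.20]{GPS}, the thimbles $L_1,\dots,L_r$ form a full exceptional collection of $\cF$, and $\cW(U)$ is the quotient of $\cF$ by the linking discs of the core of $\Pi$.

A full exceptional collection gives a finite resolution of the diagonal bimodule by shifts of the bimodules $\Hom(L_i,-)\otimes L_j$. In the Grothendieck group of perfect bimodules we thus have
\begin{equation}\label{eq:gamma}
[\mathrm{id}_\cF]=\sum_{i,j}\gamma_{ij}\,[\Hom(L_i,-)\otimes L_j],\qquad \sum_j\chi(L_a,L_j)\,\gamma_{ij}=\delta_{ai},
\end{equation}
with integers $\gamma_{ij}$. The second formula follows by applying the first to each thimble and pairing with $L_a$, since the Euler matrix is invertible. Let $\cE_i\in D^b\Coh(Y)$ be the image of $L_i$, and put
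\[
e_i=\ch(\cE_i)\sqrt{\td Y}\in H^{*}(Y;\Q).
\]
Let $\sigma$ be the operator acting on $H^{2j}$ by $(-1)^j$. The next argument is a decomposition of the diagonal in the sense of Bloch--Srinivas \cite{BS}.

\begin{prop}\label{prop:interior}
In $H^*(Y\times Y;\Q)$ we have
\begin{equation}\label{eq:diagonal}
[\Delta]=\sum_{i,j}\gamma_{ij}\,\sigma(e_i)\otimes e_j .
\end{equation}
Consequently $I^k=0$ for odd $k$, and $I^{2j}$ is a direct sum of copies of $\Q(-j)$.
\end{prop}

\begin{proof}
Extension of scalars along a quotient functor sends the diagonal bimodule to the diagonal bimodule. So \eqref{eq:gamma} gives $[\cO_\Delta]=\sum\gamma_{ij}[\cE_i^\vee\boxtimes\cE_j]$ in $K_0(Y\times Y)$. Riemann--Roch for the diagonal embedding gives $\ch(\cO_\Delta)\sqrt{\td(Y\times Y)}=[\Delta]$. Since $c_1(Y)=0$, the operator $\sigma$ fixes $\sqrt{\td Y}$, and so $\ch(\cE_i^\vee)\sqrt{\td Y}=\sigma(e_i)$. This proves \eqref{eq:diagonal}.

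As a correspondence, $[\Delta]$ induces the natural map $H^*_c(Y)\to H^*(Y)$. Hence $I^k$ lies in the span of the degree $k$ components of the $e_j$. These are classes of algebraic cycles.
\end{proof}

\begin{thm}\label{thm:HT}
The mixed Hodge structure on $H^*(Y)$ is Hodge--Tate. The number $\mu_\ell^k$ vanishes unless $k+\ell$ is even, and
\begin{equation}\label{eq:PWY}
PW_Y=\sum_{k,\ell}\mu^k_\ell\,u^{(k+\ell)/2}t^kw^\ell+p\sum_b(\dim V^{2b})\,u^bt^{2b}.
\end{equation}
\end{thm}

\begin{proof}
The Hodge structure $\Gr_1^PH^k(Y)\cong V^k$ is pure of weight $k$. Since the variation $V^k$ is constant, it is a direct summand of $H^k(\Ys)_\infty$. By Proposition \ref{prop:limit} it has type $(k/2,k/2)$.

For $P_0H^k(Y)$ we use Lemma \ref{lem:top}(2). A Jordan block of size $\ell\geq1$ in $E_\infty^{k-1}$ has weights
\begin{equation}\label{eq:weights}
k-\ell,\ k-\ell+2,\ \dots,\ k+\ell-2.
\end{equation}
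It contributes one dimension of weight $k+\ell$ to $(E_\infty^{k-1}/NE_\infty^{k-1})(-1)$. This quotient is Hodge--Tate by Proposition \ref{prop:limit}. By \eqref{eq:blocks}, its weight $k+\ell$ part has dimension $\mu^k_\ell$ for $\ell\geq1$, and therefore
\begin{equation}\label{eq:I}
\dim I^k=\mu_0^k .
\end{equation}
Finally, $I^k$ has type $(k/2,k/2)$ by Proposition \ref{prop:interior}.
\end{proof}

\subsection{The KKP conjecture}

\begin{defin}\label{def:LG}
Let $W(N)$ be the monodromy filtration of $N$ on $H^{k}(Y,\Ys)$ centered at $k$. The \textbf{Landau--Ginzburg Hodge numbers} are
\[
f^{p,q}(Y,\sw)=\dim\Gr_F^pH^{p+q}(Y,\Ys),\qquad h^{p,q}(Y,\sw)=\dim\Gr^{W(N)}_{2p}H^{p+q}(Y,\Ys).
\]
\end{defin}

When $(Y,\sw)$ has a tame compactification, $f^{p,q}$ agrees with the number defined by adapted logarithmic forms in \cite{KKP17}; see \cite{Har}. We do not need such a compactification.

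\begin{thm}\label{thm:KKP}
We have $f^{p,q}(Y,\sw)=h^{p,q}(Y,\sw)$ for all $p,q$, and $\sum_{q-p=s-n}f^{p,q}(Y,\sw)=b_s(X)$ for all $s$.
\end{thm}

\begin{proof}
The sequence $0\to E^{k-1}\to H^k(Y,\Ys)\to P_0H^k(Y)\to0$ is an exact sequence of mixed Hodge structures, and $\dim\Gr_F^pE^{k-1}=\dim\Gr_F^pE^{k-1}_\infty$. Both $E_\infty^{k-1}$ and $P_0H^k(Y)$ are Hodge--Tate. Hence
\[
f^{p,k-p}=\dim\Gr^W_{2p}E^{k-1}_\infty+\dim\Gr^W_{2p}P_0H^k(Y).
\]
A block of size $\ell+1$ in $H^k(Y,\Ys)$ accounts for the weights \eqref{eq:weights} in the first term and for the weight $k+\ell$ in the second. Together these are exactly its weights for $W(N)$. This proves the first claim.

The same block contributes once to each of the values $q-p=-\ell,-\ell+2,\dots,\ell$. The second claim now follows from \eqref{eq:mu} and the Lefschetz decomposition of $H^*(X)$.
\end{proof}

\section{Fano/LG correspondence}\label{sec:corr}

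\subsection{The general case}
Comparing \eqref{eq:PWU} with \eqref{eq:PWY}, we see that the identity \eqref{eq:PW} is equivalent to
\begin{equation}\label{eq:exact}
\mu^{n+b-a}_{n-a-b}=\pi^{a,b}\qquad\text{and}\qquad\dim V^{2b}=v^{m-b,b}\qquad\text{for all integers }a,b.
\end{equation}

\begin{thm}\label{thm:PW}
The identity \eqref{eq:PW} holds modulo $ut^2-1$.
\end{thm}

\begin{proof}
Put $u=t^{-2}$. Then \eqref{eq:PWU} becomes $\sum_\ell\pi_{n-\ell}(w/t)^\ell+p\dim H_\van(D)$, and \eqref{eq:PWY} becomes $\sum_{k,\ell}\mu^k_\ell(w/t)^\ell+p\dim V$. These agree by Propositions \ref{prop:monodromy} and \ref{prop:V}.
\end{proof}

Setting $u=t=1$ gives the displayed formula in Theorem \ref{thm:B}(1).

\begin{lem}\label{lem:Hodge}
If \eqref{eq:exact} holds, then $h^{p,q}(X)=f^{n-p,q}(Y,\sw)$ and $h^{p,q}(D)=h^{m-p,q}(\Ys)$ for all $p,q$.
\end{lem}

\begin{proof}
Put $\ell=n-a-b$ and $k=n+b-a$. A primitive class of type $(a,b)$ on $X$ generates classes of types $(a+i,b+i)$, for $0\leq i\leq\ell$ on $X$ and for $0\leq i<\ell$ on $D$. By the proof of Theorem \ref{thm:KKP}, a block of size $\ell+1$ in $H^k(Y,\Ys)$ contributes one to $f^{n-a-i,b+i}$ for $0\leq i\leq\ell$. By \eqref{eq:weights}, it contributes one to $h^{m-a-i,b+i}(\Ys)$ for $0\leq i<\ell$. The remaining parts $H^{m-b,b}_\van(D)$ and $V^{2b}$ match, because $V^{2b}$ has type $(b,b)$.
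\end{proof}

Mirror symmetry in the opposite direction, with $(X,D)$ on the B-side, predicts the following for every $j$; see \cite{KKP17} and \cite[\S5.1]{Lee}.
\begin{itemize}
\item[(B1)] The operator $c$ on $\bigoplus_{q-p=j}H^{p,q}(X)$ has the same Jordan type as $N$ on $H^{n+j}(Y,\Ys)$.
\item[(B2)] $\sum_{q-p=j}h^{p,q}(D)=b_{m+j}(\Ys)$.
\end{itemize}
The argument in \cite[\S5.1]{Lee} requires in addition that the Gysin map correspond to $\rho$ and that $H^*(Y)$ be Hodge--Tate. For a homological mirror, neither has to be assumed.

\begin{cor}\label{cor:two}
In any dimension, if a homological mirror $Y$ of $U$ satisfies \textup{(B1)} and \textup{(B2)}, then Conjecture \ref{conj:PW} and both equalities in \eqref{eq:KKP} hold.
\end{cor}

\begin{proof}
Condition (B1) is the first half of \eqref{eq:exact}. Together with \eqref{eq:blocks}, it shows that $E^{m+j}$ has the same dimension as the part of $\iota^*H^*(X)$ with $q-p=j$. Subtracting this from (B2) gives the second half of \eqref{eq:exact}. Now apply Theorem \ref{thm:KKP} and Lemma \ref{lem:Hodge}.
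\end{proof}

\subsection{Dimension at most four}
In low dimension, symmetry and parity leave only one number in \eqref{eq:exact} undetermined. It occurs for $n=4$, and we compute it from a signature.

\begin{prop}\label{prop:signature}
If $n=4$, then $\dim I^2=h^{3,1}(X)$.
\end{prop}

\begin{proof}
We use real coefficients and the notation of Section \ref{sec:interior}. The grading orients every Lagrangian brane. The Euler characteristic of Floer cohomology is $(-1)^{n(n+1)/2}$ times the intersection number, and this sign is $+1$ for $n=4$.

\emph{Step 1: the intersection form of $U$.} Wrap $L_i$ forward until its boundary reaches the stop $\Pi$. This wrapping is cofinal, and the resulting classes $L_i^+$ form a basis of $H_4(U,\Pi)$. Thus $\chi(L_i,L)=L_i^+\cdot L$ for every brane $L$ of $\cF$. Since the Euler matrix is invertible, sending $L$ to its Poincar\'e dual class identifies $K_0(\cF)_\R$ with $H^4(U,\Pi)$.

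The map $H^4(U,\Pi)\to H^4(U)$ is surjective, because $\Pi$ is Weinstein of real dimension $6$. Its kernel is the image of $H^3(\Pi)$. This image is spanned by the linking discs, which vanish in $\cW(U)$. Hence there is a linear map
\[
\phi:H^4(U)\to H^*(Y),\qquad [L_i]\mapsto e_i .
\]
(This factorization is a case of Lazarev's theorem \cite[Theorem 1.4]{Laz}.)

Regard $\Gamma=\sum\gamma_{ij}[L_i]\otimes[L_j]\in H^4(U)^{\otimes2}$ as a bilinear form on $H_4(U)$. Let $x,y\in H_4(U)$, and write the image of $y$ in $H_4(U,\Pi)$ as $\sum y_aL_a^+$. Then $y\cdot L_j=\sum_ay_a\chi(L_a,L_j)$. Also $x\cdot L_i=x\cdot L_i^+$, since $x$ is a compact cycle. By \eqref{eq:gamma},
\[
\Gamma(x,y)=\sum_{i,j}\gamma_{ij}(x\cdot L_i)(y\cdot L_j)=\sum_iy_i\,(x\cdot L_i^+)=x\cdot y.
\]
The image of $H_4(U)=H^4_c(U)$ in $H^4(X)$ is $H^4_\prim(X)$, and $h^{4,0}(X)=0$. By the Hodge--Riemann relations, $\Gamma$ has rank $\pi_4$ and signature
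\begin{equation}\label{eq:signU}
\pi^{2,2}-2h^{3,1}(X)=\pi_4-4h^{3,1}(X).
\end{equation}

\emph{Step 2: transport to $Y$.} By \eqref{eq:diagonal}, $(\phi\otimes\phi)\Gamma=(\sigma\otimes1)[\Delta]$. This is the form $\int_Y\sigma(x)\,y$ on the even part of $H_c^*(Y)$. Its rank is $\dim I$, which equals $\pi_4$ by \eqref{eq:mu} and \eqref{eq:I}. It is the pullback of $\Gamma$ under the transpose of $\phi$, and a pullback that preserves the rank of a symmetric form also preserves its signature.

Since $Y$ is connected and noncompact, $I=I^2\oplus I^4\oplus I^6$. The form is hyperbolic on $I^2\oplus I^6$. So the intersection form on $I^4$ has signature \eqref{eq:signU}.

\emph{Step 3: the signature of $I^4$.} Extend $\sw$ to a morphism $f:Z\to\bbP^1$ with $Z$ smooth and projective, and let $\eta$ be an ample class on $Z$. By the decomposition theorem, ${}^{\mathfrak p}\mathcal H^j(Rf_*\Q[4])$ is the direct sum of a skyscraper sheaf at $\infty$ and the intermediate extension $\overline{\mathcal P}_j$ of its restriction $\mathcal P_j$ to $\C$. By Artin vanishing, $\bbH^i_c(\C,\mathcal P_j)=0$ for $i<0$ and $\bbH^i(\C,\mathcal P_j)=0$ for $i>0$. Therefore
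\[
I^{4+j}=\Image\big(\bbH^0_c(\C,\mathcal P_j)\to\bbH^0(\C,\mathcal P_j)\big)=\bbH^0(\bbP^1,\overline{\mathcal P}_j).
\]
The decomposition by supports respects $\eta$, the Hodge structures and the intersection pairing. So $I$ inherits the relative hard Lefschetz theorem and the Hodge--Riemann relations of de Cataldo--Migliorini \cite[\S2.1]{dCM05}. The signs are the classical ones, since these relations are limits of those for the ample classes $f^*c_1(\cO(1))+\epsilon\eta$.

Explicitly, $I^4$ is the orthogonal sum of $\eta I^2\cong I^2$ and $\Ker(\eta:I^4\to I^6)$. As $I^2$ has type $(1,1)$ and $I^4$ has type $(2,2)$, the form is negative definite on the first summand and positive definite on the second. Its signature is
\[
\dim I^4-2\dim I^2=\pi_4-4\dim I^2 .
\]
Comparison with \eqref{eq:signU} finishes the proof.
\end{proof}

\begin{thm}\label{thm:four}
Suppose that $n\leq4$. Then Conjecture \ref{conj:PW} holds for $U$ and $Y$, and
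\[
h^{p,q}(X)=f^{n-p,q}(Y,\sw),\qquad h^{p,q}(D)=h^{m-p,q}(\Ys)
\]
for all $p,q$. If $n=3$ or $4$, then moreover
\[
h^{1,n-1}(X)=\sum_{\lambda\in\C}\big(\#\{\text{irreducible components of }\sw^{-1}(\lambda)\}-1\big).
\]
\end{thm}

\begin{proof}
We first note that
\begin{equation}\label{eq:strict}
H^i(\Ys,\cO)=0\qquad\text{for }0<i<m.
\end{equation}
Indeed, if $m\geq2$, then $b_1(D)=b_1(X)=0$. So Proposition \ref{prop:growth} gives $h^{0,1}(\Ys)=h^{m,1}(\Ys)\leq\alpha_1=0$. Serre duality gives $h^{0,m-1}(\Ys)=0$. These are all the cases, because $m\leq3$.

We now prove the first half of \eqref{eq:exact}. Fix $s$ with $0\leq s\leq n$, put $\ell=n-s$, and consider the two functions
\[
j\mapsto\mu_\ell^{n+j},\qquad j\mapsto\pi^{(s-j)/2,(s+j)/2}.
\]
They have the same sum by \eqref{eq:mu}. Both vanish unless $j\equiv s\pmod2$, by Theorem \ref{thm:HT}. Both are even functions of $j$. For the first one, this follows from \eqref{eq:blocks} and the duality between $E^{m+j}$ and $E^{m-j}$ if $\ell\geq1$, and from \eqref{eq:I} and the duality between $I^{n+j}$ and $I^{n-j}$ if $\ell=0$.

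We claim that both functions vanish for $j<-s$, and also for $j=-s$ if $s\geq1$. For the second function this holds because $h^{s,0}(X)=0$ for $s\geq1$. For the first, suppose that $\mu_\ell^{n+j}\neq0$.
\begin{itemize}
\item If $\ell=0$, then $I^{s+j}\neq0$, so $s+j>0$.
\item If $\ell\geq1$, then $E_\infty^{m+j}$ has the weight $s+j$ by \eqref{eq:weights}, so $s+j\geq0$. Equality would give $\Gr_F^0E^{m-s}\neq0$. For $s\geq1$ this contradicts \eqref{eq:strict} or the fact that $E^0=0$.
\end{itemize}

For $s\leq3$, these restrictions leave at most one orbit of $j\mapsto-j$ on which the functions can be nonzero, so they agree. For $s=n=4$ they are supported on $\{0,\pm2\}$. They agree at $j=\pm2$ by Proposition \ref{prop:signature}, and hence also at $j=0$.

For the second half of \eqref{eq:exact}, consider $\dim V^{2b}$ and $v^{m-b,b}$ for $0\leq b\leq m$. They have the same sum by Proposition \ref{prop:V}. Both are invariant under $b\mapsto m-b$, and both equal $1$ at $b=0$. Since $m\leq3$, at most one further orbit remains, so they agree. This proves \eqref{eq:PW}, and Lemma \ref{lem:Hodge} gives the equalities of Hodge numbers.

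Finally, let $n=3$ or $4$. By \eqref{eq:exact} and \eqref{eq:I}, we have $h^{1,n-1}(X)=\pi^{1,n-1}=\dim I^{2n-2}$. By \eqref{eq:strict}, $H^{2m-1}(\Ys)=0$. So the perverse sheaf ${}^{\mathfrak p}\mathcal H^{n-2}(R\sw_*\Q[n])$ has finite support, and its space of sections is $I^{2n-2}$ as in Step 3 above. By the decomposition theorem, $R^{2m}\sw_*\Q$ is the direct sum of this sheaf and the constant sheaf of rank one. The stalk of $R^{2m}\sw_*\Q$ at $\lambda$ has dimension equal to the number of components of $\sw^{-1}(\lambda)$, which gives the last formula.
\end{proof}

\appendix

\section{Cyclic homology and twisted de Rham cohomology}
We prove the comparison used in Proposition \ref{prop:monodromy}. It is a graded variant of results of Shklyarov \cite{Shk} and Efimov \cite{Efi} on matrix factorizations. The reduction to a central curvature term is also used in \cite{PS23}.

For a graded curved deformation of an $A_\infty$-category over $\C[[\tau]]$, the negative cyclic complex is completed in $(\hbar,\tau)$ in each degree. We use two standard facts. First, a map of such complexes is a quasi-isomorphism if it is one modulo $(\hbar,\tau)$. Second, on cohomology the Getzler--Gauss--Manin connection \cite{Get} is natural for $\C[[\tau]]$-linear, possibly curved, $A_\infty$-functors; see \cite{She,PS23}.

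\begin{prop}\label{prop:HKR}
Let $\cA$ be a split-generating subcategory of $D^b\Coh(Y)$, where $Y$ is smooth and quasi-projective. Let $\cA_\tau$ be a graded curved deformation of $\cA$ with $\deg\tau=2$ and first-order class $\sw\in HH^0(\cA)=\cO(Y)$. After possibly changing the sign of $\sw$, there is an isomorphism of graded $\C[\hbar,\tau]$-modules
\[
HC^-(\cA_\tau)\cong\bbH^*\big(Y,(\Omega_Y^{-\bullet}[\hbar,\tau],\ \hbar d-\tau\,d\sw\wedge)\big)
\]
carrying the connection $\nabla_{\hbar\partial_\tau}$ to $\hbar\partial_\tau-\sw$. Here $\Omega^k_Y$ is placed in degree $-k$.
\end{prop}

\begin{proof}
Fix a finite affine open cover $\{Y_i\}$ of $Y$. For an open set $O\subset Y$, let $\cB(O)$ be the following dg category. Its objects are the bounded complexes of vector bundles on $Y$. Its morphism complexes are the \v Cech complexes of the sheaves of homomorphisms for the cover $\{O\cap Y_i\}$. This is a presheaf of $\cO(Y)$-linear dg categories, and $\cB(Y)$ is an enhancement of $D^b\Coh(Y)$. For an $\cO(Y)$-linear dg category $\mathcal C$, let $CC^-(\mathcal C,\tau\sw)$ be the negative cyclic complex of the deformation whose only new term is the curvature $\tau\sw$.

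Transfer $\cA_\tau$ to a full subcategory $\cB'\subset\cB(Y)$ quasi-equivalent to $\cA$. It is then given by a Maurer--Cartan element $\sum_{k\geq1}\tau^k\theta_k$, where $\theta_k$ is a Hochschild cochain of degree $2-2k$. If two such elements agree modulo $\tau^k$, the obstruction to making them agree modulo $\tau^{k+1}$ by a gauge transformation of order $k$ lies in $HH^{2-2k}(Y)$. This group vanishes for $k\geq2$. Since $[\theta_1]=\sw$, our element is gauge equivalent to $\tau\sw$. By Morita invariance, $HC^-(\cA_\tau)$ is therefore the cohomology of $CC^-(\cB(Y),\tau\sw)$, compatibly with the connections.

Write $\check C$ for the total \v Cech complex of a presheaf with respect to $\{Y_i\}$, and consider the maps
\[
CC^-(\cB(Y),\tau\sw)\longrightarrow\check C\big(CC^-(\cB,\tau\sw)\big)\longleftarrow\check C\big(CC^-(\cO,\tau\sw)\big)\xrightarrow{\ \varepsilon\ }\check C\big(\Omega^{-\bullet}[\hbar,\tau]\big).
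\]
The first is restriction. The second comes from the object $\cO_Y$. The third is
\[
\varepsilon(a_0|a_1|\cdots|a_k)=\frac1{k!}\,a_0\,da_1\wedge\cdots\wedge da_k .
\]
It sends the Hochschild differential to $0$, the Connes differential to $d$, and insertion of $\sw$ to $\pm d\sw\wedge$. We choose the sign of $\sw$ so that the differential on forms is $\delta=\hbar d-\tau\,d\sw\wedge$. The last complex needs no completion, since $\check C(\Omega^{-\bullet})$ is bounded.

Modulo $(\hbar,\tau)$, the three maps are quasi-isomorphisms by Zariski descent for Hochschild homology \cite{Kel}, by Morita invariance on affine open sets, and by the Hochschild--Kostant--Rosenberg theorem, respectively. So they are quasi-isomorphisms. The first two commute with Getzler's operator, because they are induced by $\cO(Y)$-linear dg functors.

It remains to compute this operator under $\varepsilon$. Besides $\hbar\partial_\tau$, it has two terms. One multiplies $a_0$ by $\pm\sw$. The other is $\hbar$ times a signed sum of chains consisting of the unit followed by a permutation of $\sw,a_0,\dots,a_k$. So $\varepsilon$ intertwines it with an operator which on $k$-forms is
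\[
\hbar\partial_\tau\pm\sw+\hbar\kappa_k\,d\sw\wedge d
\]
for certain constants $\kappa_k$. Choose constants $\beta_k$ with $\beta_{k+1}-\beta_k=\kappa_k$, and let $h=\beta_k\,d\sw\wedge$ on $k$-forms. Then $\delta h+h\delta=\hbar\kappa_k\,d\sw\wedge d$ on $k$-forms, so the last term is null-homotopic. The remaining operator $\hbar\partial_\tau\pm\sw$ must commute with $\delta$, which forces the minus sign.
\end{proof}

\end{document}
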